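\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Large deviations of the current in thermostated chains of anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the large deviation functional of small energy currents in a long chain of anharmonic oscillators with a Langevin heat bath at each site. The functional is quadratic, with a coefficient given by the Green--Kubo conductivity. The potentials need not be convex or close to harmonic, the friction is arbitrary, and the temperature may vary along the chain. We then show that the growth condition which we impose is optimal for polynomials: the result holds if and only if the pinning $V$ and the coupling $U$ satisfy $\deg V\ge 2\deg U-2$.
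\end{abstract}

\section{Introduction}

Bodineau and Lefevere \cite{BL} studied the current fluctuations in a ring of $N$ oscillators, each coupled to a bath at temperature $T$ and driven by the force of strength $\tau$ introduced in \cite{Lef}. For \emph{harmonic} potentials, they showed that the cumulant generating function $\mathcal F^\tau_{\lambda,N}$ of the total current satisfies
\begin{equation}\label{BL}
\lim_{N\to\infty}N\mathcal F^{\tau'/N}_{\lambda'/N,N}=\kappa\,(\lambda'\tau'+\lambda'^2T^2),
\end{equation}
where $\kappa$ is the conductivity \cite[Proposition 5(ii)]{BL}. Their computation uses the explicit Gaussian form of the stationary states. They left open the cases of anharmonic potentials and of a temperature varying in space.

The related results known to us are of three kinds. At fixed $N$, large deviation principles hold for anharmonic dynamics \cite{Wu,RBT,BL}, and Ferr\'e and Stoltz \cite{FS} extended the decomposition of the Donsker--Varadhan functional found in \cite{BL} to general diffusions. For harmonic systems, the generating function of the heat flow has been computed \cite{KSD,SD}. For the present model with asymptotically quadratic potentials, Bonetto, Lebowitz, Lukkarinen and Olla \cite{BLLO} bounded the linear response conductivity uniformly in the volume, and proved that the infinite volume Green--Kubo integral converges in the sense of Abel. None of these works identifies the rate function of a long anharmonic chain.

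\medskip

In this paper we answer both questions of \cite{BL}. Our main result, Proposition \ref{main}, states that for a temperature profile $T(x)$ and a driving field $\eps E(x)$ the local currents $j_i$ satisfy
\[
\frac1{\eps^2Nt}\log\E\exp\Big(\eps\int_0^t\sum_i\lambda(\tfrac iN)j_i\,ds\Big)
\longrightarrow\int_0^1\kappa(T)\,T^2\,\lambda\,(\lambda+E)\,dx
\]
as $N,t\to\infty$ and $\eps\to0$. It covers the convex potentials of \cite[Proposition 1]{BL}, and also non-convex ones, such as the double-well $\phi^4$ chain at any temperature. Proposition \ref{sharp} treats all the confining polynomials which violate our growth condition. For these the equilibrium rate function vanishes identically, so that (\ref{BL}) is false.

\medskip

The models are defined in section \ref{models}. In section \ref{entropy} we express the generating function as a supremum over controlled dynamics, and show that controls of small cost preserve local equilibrium. In section \ref{conductivity} we write the current as the generator applied to a local function, plus a small divergence in the momenta. Such decompositions go back to Varadhan's non-gradient method \cite{Var,KL}. Here the noise does not act on the positions, and the new ingredient is a weight which cuts a block out of the chain while producing only divergences in the momenta. The main results are proved in section \ref{current}, and a Poincar\'e inequality is proved in the Appendix.

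\section{Models}\label{models}

\subsection{Hamiltonian dynamics}

On the ring $\mathbf Z/N\mathbf Z$, we set $r_i=q_i-q_{i+1}$ and
\[
H=\sum_i\Big[\frac{p_i^2}2+V(q_i)+U(r_i)\Big],\qquad
j_i=-\tfrac12U'(r_i)(p_i+p_{i+1}),\qquad J=\frac1N\sum_ij_i .
\]
The potentials are of class $C^2$ and satisfy the following assumptions.
\begin{itemize}
\item[(H1)] $\liminf_{|x|\to\infty}V''(x)>0$, $U''\ge0$ outside a compact set, and $U(x)\to+\infty$ as $|x|\to\infty$.
\item[(H2)] $U'(x-y)^2\le C(1+|V(x)|+|V(y)|)$ for all $x,y$.
\end{itemize}
Polynomials of even degree $\ge2$ with positive leading coefficients satisfy (H1), and they satisfy (H2) exactly when $\deg V\ge2\deg U-2$. The hypotheses of \cite[Proposition 1]{BL}, where $U$ is tacitly even, imply (H1) and (H2) as soon as $U$ is not constant. To obtain (H2), apply them to the configuration $(x,y,\dots,y)$ and use $U(r)\le U(0)+rU'(r)$.

By (H1), we can modify $V'$ and $U'$ on a compact set to get $C^2$ functions $V_c,U_c$ with $V_c''\ge c>0$ and $U_c''\ge0$, which vanish at $0$ with their derivatives. The differences $V-V_c$ and $U-U_c$ are bounded, and so are their first two derivatives. By convexity and (H2),
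\begin{equation}\label{UV}
U_c(x-y)\le|x-y|\,|U_c'(x-y)|\le C(1+V_c(x)+V_c(y)).
\end{equation}
We write $\cE=\sum_i[1+p_i^2+V_c(q_i)+U_c(r_i)]$.

\subsection{Heat baths and driving force}

For a vector $e$, set
\[
F_i[e]=-\tfrac12\big(e_{i-1}U'(r_{i-1})+e_iU'(r_i)\big),\qquad F_i=F_i[1],
\]
so that $e\cdot j=p\cdot F[e]$. By (H2), $|F[e]|^2\le C\max_ie_i^2\;\cE$.

Fix $\gamma>0$ and a positive continuous function $T$ on $\R/\mathbf Z$. Let $T_i=T(i/N)$ and $\beta_i=1/T_i$. As in \cite{BL}, the process $X_s=(q(s),p(s))$ solves
\begin{equation}\label{sde}
dq_i=p_i\,ds,\qquad
dp_i=\big(-\partial_{q_i}H-\gamma p_i+T_iF_i[\theta]\big)ds+\sqrt{2\gamma T_i}\,dB_i ,
\end{equation}
with independent Brownian motions $B_i$. It does not explode, since the drift of $H$ is at most $C\cE$. The asymmetric periodic chain of \cite{BL,Lef} corresponds to constant $T$ and $\theta_i=\tau/T^2$.

The distance from equilibrium is measured by $e_i=\theta_i+\beta_i-\beta_{i+1}$. We consider sequences of parameters such that, for a continuous function $E$,
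\begin{equation}\label{regime}
N\to\infty,\qquad\eps\to0,\qquad\max_i|e_i/\eps-E(i/N)|\to0 .
\end{equation}
For example, if $\theta=0$ and $T$ is $C^1$, one can take $\eps=1/N$ and $E=T'/T^2$.

\subsection{The reference dynamics}

Let $\bar\beta_i=(\beta_i+\beta_{i+1})/2$ and
\[
\hat\Phi=\sum_i\big[\beta_iV(q_i)+\bar\beta_iU(r_i)\big],\qquad
\hat H=\hat\Phi+\tfrac12\sum_i\beta_ip_i^2,\qquad\hat\rho\propto e^{-\hat H}.
\]
The adjoint of $\partial_{p_i}$ in $L^2(\hat\rho)$ is $a_i^*=\beta_ip_i-\partial_{p_i}$. For a vector field $Y$ we write $a^*Y=\sum_ia_i^*Y_i$. One checks that
\[
-\partial_{q_i}H+T_iF_i[\theta]=-T_i\partial_{q_i}\hat\Phi+T_iF_i[e].
\]
Thus (\ref{sde}) is obtained by adding the force $T_iF_i[e]$ to the dynamics generated by
\[
L=L_A-\gamma\sum_iT_ia_i^*\partial_{p_i},\qquad
L_A=\sum_i\big(p_i\partial_{q_i}-T_i\,\partial_{q_i}\hat\Phi\,\partial_{p_i}\big).
\]
In the variables $\sqrt{\beta_i}(q_i,p_i)$ this is an ordinary Langevin dynamics. It leaves $\hat\rho$ invariant and, as observed in \cite{BL}, the stationary process has the same law as $(q(t-s),-p(t-s))_{s\le t}$.

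The function $G_1=\hat\Phi+\frac12\sum_i\beta_i(p_i+\gamma q_i)^2$ satisfies
\begin{equation}\label{virial}
LG_1=\gamma\,(N-q\cdot\nabla\hat\Phi),
\end{equation}
while $L\hat H=\gamma(N-\sum_i\beta_ip_i^2)$. Hence, using only (H1), $G=G_1+\hat H$ satisfies
\begin{equation}\label{lyap}
c\cE-CN\le G\le C\cE,\qquad|\nabla_pG|^2\le C\cE,\qquad LG\le CN-c\cE .
\end{equation}

\subsection{The infinite Gibbs state}

For a constant $T$, let $\rho_T$ be the Gibbs state on $(\R^2)^{\mathbf Z}$. Its momenta are independent centered Gaussians of variance $T$. Its positions form the stationary Markov chain associated with the positive Hilbert--Schmidt kernel
\[
\exp\big(-[\tfrac12V(x)+U(x-y)+\tfrac12V(y)]/T\big).
\]
By Jentzsch's theorem, this kernel has a simple and strictly dominant eigenvalue. We use three standard consequences.
\begin{itemize}
\item $\rho_T$ is mixing of all orders.
\item Its finite-dimensional position marginals have densities which are continuous in $T$ and bounded by $C\exp(-\sum V_c(q_i)/T)$.
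\item As $k\to\infty$, the Gibbs measure on $(-k,k)$ converges to $\rho_T$, uniformly for boundary values in compact sets. Hence $\rho_T$ is the only translation invariant law with these conditional distributions.
\end{itemize}
The shift is denoted by $S^i$, with $S^iq_0=q_i$.

\section{Entropy estimates}\label{entropy}

\subsection{The variational formula}

Let $P$ be the law of (\ref{sde}) on $[0,t]$, and $P^0$ that of the reference dynamics, both started from $\hat\rho$. We use Girsanov's theorem under a finite entropy condition \cite{Leo}. If $\Ent(Q|P)<\infty$, then under $Q$ the process solves (\ref{sde}) with an additional adapted force $v$, and
\begin{equation}\label{gir}
\Ent(Q|P)=\Ent(Q_0|\hat\rho)+\E_Q\int_0^t\sum_i\frac{v_i^2}{4\gamma T_i}\,ds ,
\end{equation}
where $Q_s$ is the law of $X_s$. The same formula gives $\Ent(Q|P^0)$, with $v_i$ replaced by $b_i=v_i+T_iF_i[e]$. We set
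\[
\av f=\frac1{Nt}\E_Q\int_0^tf\,ds,\qquad
h=\frac{\Ent(Q|P)}{Nt},\qquad h^0=\frac{\Ent(Q|P^0)}{Nt}.
\]
With $\lambda_i=\lambda(i/N)$, the Gibbs variational principle reads
\begin{equation}\label{gibbs}
\frac1{Nt}\log\E_P\exp\Big(\eps\int_0^t\lambda\cdot j\,ds\Big)
=\sup_{Q:\,h<\infty}\big\{\eps\av{\lambda\cdot j}-h\big\}.
\end{equation}
We call a vector field $Y$ \emph{$A$-regular} if $Y_i$ and $\partial_{p_i}Y_i$ are continuous and $|Y|^2+\sum_i|\partial_{p_i}Y_i|\le A\cE$.

\begin{pro}\label{apriori}
Suppose that $t\ge1$, $\max_i|e_i|\le C_0\eps$, and $\eps$ is small. With constants independent of $N,t,\eps,Q$,
\begin{equation}\label{energy}
\av\cE\le C(1+h),\qquad h^0+\av{|b|^2}\le C(h+\eps^2).
\end{equation}
Moreover, for every $A$-regular $Y$ and every $z\in\R$,
\begin{equation}\label{fisher}
z\av{a^*Y}\le Ch^0+Cz^2\av{|Y|^2},
\end{equation}
where $C$ does not depend on $A$.
\end{pro}

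\noindent{\it Proof.}
Since $\hat\rho(e^{c\cE})\le e^{CN}$ for small $c$, the entropy inequality gives
\begin{equation}\label{init}
\E_Q\,\cE(X_0)\le CN(1+th).
\end{equation}
By (\ref{lyap}), the drift of $G$ under $Q$ is at most $CN-\frac c2\cE+C|b|^2$. Moreover $|b|^2\le2|v|^2+C\eps^2\cE$. It\^o's formula, localized by stopping times, gives the first bound in (\ref{energy}). The second follows from (\ref{gir}).

For (\ref{fisher}) we use forward and backward martingales, as in \cite{LZ}. Set $K_Y=\gamma a^*Y-\gamma\sum_i\beta_iY_i^2$, and first take $Y\in C_c^\infty$. Under $P^0$,
\[
M=\sum_i\beta_i\int_0^tY_i\,\big[dp_i+(T_i\partial_{q_i}\hat\Phi+\gamma p_i)\,ds\big]
\]
is the final value of a martingale with bracket $[M]=2\gamma\int_0^t\sum_i\beta_iY_i^2ds$. Let $\hat M$ be the same functional of the reversed trajectory, with the field $-Y(q,-p)$. It has the same bracket. Converting the backward integral into a forward one gives $M+\hat M=2\gamma\int_0^ta^*Y\,ds$. By the Cauchy--Schwarz inequality,
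\begin{equation}\label{FK}
\E_{P^0}\,e^{\int_0^tK_Yds}\le\big(\E_{P^0}\,e^{M-[M]/2}\;\E_{P^0}\,e^{\hat M-[M]/2}\big)^{1/2}\le1 .
\end{equation}
This bound extends to $A$-regular fields by locally uniform approximation and Fatou's lemma. The entropy inequality then gives $\av{K_{zY}}\le h^0$, which implies (\ref{fisher}). \hfill$\square$

\subsection{Local equilibrium}

The next argument is in the spirit of \cite{FFL}.

\begin{pro}\label{loceq}
Assume (\ref{regime}), $t\to\infty$ and $h\to0$. Let $f(x,q,p)$ be continuous, depend on the sites $|i|\le k$ only, and satisfy $|f|\le C(1+\sum_{|i|\le k}V_c(q_i))$. Then
\[
\Big\langle\sum_iS^if(i/N,\cdot)\Big\rangle\longrightarrow\int_0^1\rho_{T(x)}\big(f(x,\cdot)\big)\,dx .
\]
\end{pro}

\noindent{\it Proof.}
Choose $i$ and $s$ uniformly, and consider under $Q$ the joint law of $i/N$ and of the configuration $X_s$ seen from $i$. These laws are tight by (\ref{energy}). A limit point has the form $dx\,\mu_x$, where $\mu_x$ is translation invariant for almost every $x$.

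Let $\zeta$ be continuous on the circle and let $\xi$ be a local $C_c^\infty$ function. Apply (\ref{fisher}) to $Y_i=\zeta(i/N)S^i\xi$, pass to the limit, and then let $z\to0^\pm$. For almost every $x$ and all $\xi$, we get
\[
\mu_x\big(p_0\xi/T(x)-\partial_{p_0}\xi\big)=0 .
\]
So under $\mu_x$ the momenta are independent centered Gaussians of variance $T(x)$, independent of the positions.

Next apply It\^o's formula to $\sum_i\zeta(i/N)S^i[\xi(q)\sin p_0]$, where $\xi$ is a $C_c^\infty$ function of finitely many positions, including $q_{-1},q_0,q_1$. The boundary terms are $O(1/t)$, and the force contributes $O(\av{|b|^2}^{1/2})$. The remaining terms grow at most linearly in $p$, so they pass to the limit. After integration over the momenta, we find
\[
\mu_x\Big(T(x)\partial_{q_0}\xi-\xi\,\big[V'(q_0)+U'(r_0)-U'(r_{-1})\big]\Big)=0 .
\]
This identity and its translates say that the conditional law of each interval, given its two neighbours, is the Gibbs measure. Hence $\mu_x=\rho_{T(x)}$.

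It remains to show that $V_c(q_i)$ is uniformly integrable. Let
\[
\mathcal V_i=\beta_iq_iV'(q_i)+\bar\beta_ir_iU'(r_i)\ \ge\ cV_c(q_i)-C,
\]
so that $\sum_i\mathcal V_i=q\cdot\nabla\hat\Phi$. Apply It\^o's formula to $G_1$, and use (\ref{virial}), (\ref{energy}), (\ref{init}) and $G_1(X_t)\ge-CN$. This gives $\limsup\av{\sum_i\mathcal V_i}\le1$. Under the limit law $\mathcal V_i$ has mean $1$, by translation invariance and integration by parts in $q_0$. Being bounded below, $\mathcal V_i$ is therefore uniformly integrable. \hfill$\square$

\section{Local correctors and the conductivity}\label{conductivity}

\subsection{Correctors}

Fix $n$ and temperatures $\underline T=(T_0,\dots,T_{n+1})$. Let $g$ be the law of independent centered Gaussians $p_1,\dots,p_n$ with variances $T_1,\dots,T_n$. Set $\alpha(x)=\cos^2x\;{\bf 1}_{|x|<\pi/2}$ and
\[
\Theta=\alpha(q_0)\,\alpha(q_{n+1})\exp\Big(\sum_{i=1}^n\beta_iV(q_i)+\sum_{i=0}^n\bar\beta_iU(r_i)\Big).
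\]

\begin{definition}
Let $u$ and $Z_1,\dots,Z_n$ be smooth functions of $(q_i,p_i)_{1\le i\le n}$. The pair $(u,Z)$ is admissible if $u$ has compact support, $Z$ is bounded in $C^1$ with compact support in $q$, and
\begin{equation}\label{adm}
p\cdot\nabla_qu=a^*Z,\qquad\iint u\,dq\,dg=0 .
\end{equation}
The function $\phi=\Theta u$ is then called a corrector.
\end{definition}

Since $\partial_{q_i}\Theta=\Theta\,\partial_{q_i}\hat\Phi$ for $1\le i\le n$, one has
\[
L_A(\Theta u)=\Theta\,p\cdot\nabla_qu+\sum_{i=0}^{n+1}T_ia_i^*(u\,\partial_{q_i}\Theta).
\]
With $Z_0=Z_{n+1}=0$, this gives the exact identity
\begin{equation}\label{Y}
-L\phi=\sum_{i=0}^{n+1}a_i^*Y_i,\qquad
Y_i=\gamma T_i\Theta\,\partial_{p_i}u-T_iu\,\partial_{q_i}\Theta-\Theta Z_i .
\end{equation}
The functions $\phi$ and $Y_i$ are local, continuous and bounded, and so are their first derivatives in $p$. By the second condition in (\ref{adm}), $\phi$ has conditional mean zero under $\hat\rho$, given the sites outside $\{1,\dots,n\}$.

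When the temperature is constant, we associate with $\phi$ the local functions
\[
\bar Y=\sum_iS^{-i}Y_i,\qquad D=\sum_iS^{-i}\partial_{p_i}\phi ,
\]
and we write $\|\cdot\|_T$ for the norm of $L^2(\rho_T)$.

\begin{pro}\label{corr}
Let $T,\delta>0$. There exist $n$ and a family of admissible pairs indexed by $\underline T\in(0,\infty)^{n+2}$, such that
\[
\|\bar Y-TF_0\|_T<\delta\qquad\text{when }\underline T=(T,\dots,T).
\]
The family is continuous in the $C^1$ norm, and its supports in $q$ lie in a fixed compact set.
\end{pro}

\noindent{\it Proof.}
In the first three steps all temperatures are equal to $T=1/\beta$, and the constants do not depend on $n$.

\step{Cutting out a block.}
Define
\begin{equation}\label{varrho}
\varrho(q)=\alpha(q_1)\alpha(q_n)\prod_{i=2}^{n-1}\alpha\Big(\frac{q_i}n\Big)
\exp\Big(-\beta\sum_{i=1}^nV(q_i)-\beta\sum_{i=1}^{n-1}U(r_i)\Big).
\end{equation}
Let $\mu$ be the probability measure proportional to $\varrho\,dq$ on the box $O=\{\varrho>0\}$, and let $\nu=\mu\otimes g$. With $\vartheta(x,y)=\alpha(x)\alpha(y)e^{\beta U(x-y)}$, the weight
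\[
\omega=\Theta\varrho=\vartheta(q_0,q_1)\,\vartheta(q_n,q_{n+1})\prod_{i=2}^{n-1}\alpha(q_i/n)
\]
is bounded, and $\rho_T(\omega f)=\rho_T(\omega)\nu(f)$ for every function $f$ of the sites $1,\dots,n$. Since $\alpha(x)\ge1-x^2$, the last product tends to $1$ in $L^1(\rho_T)$. By mixing, as $n\to\infty$,
\begin{equation}\label{lln}
\rho_T(\omega)\to\omega_\infty:=\rho_T\big(\vartheta(q_0,q_1)\big)^2>0,\qquad
\frac1n\sum_{i=2}^{n-1}S^{-i}\omega\to\omega_\infty\ \text{ in }L^2(\rho_T).
\end{equation}
Let $\tilde F_i=F_i$ for $2\le i\le n-1$, and $\tilde F_i=0$ otherwise. Then $\nu(|\tilde F|^2)\le Cn$.

\step{The Poisson equation in the block.}
By Proposition \ref{poinc} of the Appendix, $\nu$ satisfies a Poincar\'e inequality. For $0<\eta<1$, the Lax--Milgram lemma therefore gives a centered $w_\eta\in H^1(\nu)$ such that, for all $f\in H^1(\nu)$,
\begin{multline}\label{LM}
\nu\big(\eta\nabla_qw_\eta\cdot\nabla_qf+\gamma T\nabla_pw_\eta\cdot\nabla_pf\big)\\
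+T\nu\big(\nabla_pw_\eta\cdot\nabla_qf-\nabla_qw_\eta\cdot\nabla_pf\big)=T\nu(\tilde F\cdot\nabla_pf).
\end{multline}
The choice $f=w_\eta$ yields $\nu(\eta|\nabla_qw_\eta|^2+|\nabla_pw_\eta|^2)\le Cn$. With $\bar w=\int w_\eta\,dg$, the Gaussian Poincar\'e inequality gives $\nu((w_\eta-\bar w)^2)\le Cn$.

To bound $\bar w$ we use a test function familiar from hypocoercivity \cite{DMS,CLW}. Proposition \ref{poinc} provides a vector field $\Xi(q)$ with
\[
\mu(\Xi\cdot\nabla\bar w)=\mu(\bar w^2),\qquad\|\Xi\|^2_{H^1(\mu)}\le C\sqrt n\,\mu(\bar w^2).
\]
Take $f=p\cdot\Xi$ in (\ref{LM}). The last term on the left equals $-T\mu(\bar w^2)$, and all the other terms are bounded by $C\sqrt n\,\|\Xi\|_{H^1(\mu)}$. Hence $\nu(w_\eta^2)\le Cn^{3/2}$.

Now let $f\in C_c^\infty(\R^{2n})$. Integrating by parts, the second expectation in (\ref{LM}), with its factor $T$, equals
\[
\nu\big(w_\eta\,[\,p\cdot\nabla_qf+T\nabla\log\varrho\cdot\nabla_pf\,]\big).
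\]
Here $\nabla\log\varrho\in L^2(\mu)$. There is no boundary term, because $\varrho$ vanishes quadratically on $\partial O$, so that a cutoff at distance $\ell$ from $\partial O$ has Dirichlet energy $O(\ell)$. Let $w$ be a weak limit point of $w_\eta$ as $\eta\to0$. Then $\nu(w^2)\le Cn^{3/2}$, and the pair
\[
u^\flat=\varrho w,\qquad Z^\flat=\gamma T\varrho\nabla_pw+Tw\nabla\varrho-T\varrho\tilde F,
\]
extended by zero outside $O$, satisfies (\ref{adm}) in the sense of distributions on $\R^{2n}$. The functions $u^\flat,\nabla_pu^\flat,Z^\flat$ belong to $L^2(dq\,dg)$.

\step{The error.}
For this pair, the formula for $Y_i$ in (\ref{Y}) reduces to
\[
Y_i=T\omega\tilde F_i-Tw\,\partial_{q_i}\omega .
\]
As $\alpha'^2\le4\alpha$, we have $|\partial_{q_i}\omega|^2\le C\omega$ for $i\in\{0,1,n,n+1\}$, and $|\partial_{q_i}\omega|^2\le C\omega/n^2$ for the other $i$. Therefore
\[
\sum_i\|w\,\partial_{q_i}\omega\|_T\le C\nu(w^2)^{1/2}\le Cn^{3/4}.
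\]
The averages in (\ref{lln}) are bounded and $F_0\in L^2(\rho_T)$, so $\bar Y/(n\omega_\infty)\to TF_0$ in $L^2(\rho_T)$. We fix $n$ so large that the distance is less than $\delta/2$, and we divide the pair by $n\omega_\infty$.

\step{Regularization.}
For supports in a fixed compact set of positions, $\bar Y\in L^2(\rho_T)$ depends continuously on $(u,\nabla_pu,Z)\in L^2(dq\,dg)$. So it is enough to approximate the pair in that norm.

Convolution in $q$ preserves (\ref{adm}). It gives a close pair $(u^\sharp,Z^\sharp)$ with $u^\sharp\in H^1(dq\,dg)$. Put $\ell_0=1$, and $\ell_k=p_k$ for $1\le k\le n$. The moments $m_k(q)=\int\ell_ku^\sharp dg$ belong to $C_c^\infty$, and (\ref{adm}) implies
\begin{equation}\label{mom}
\int m_0\,dq=0,\qquad\sum_{k\ge1}\partial_{q_k}m_k=0 .
\end{equation}
Choose $u',Z'\in C_c^\infty$, close to $u^\sharp$ in $H^1$ and to $Z^\sharp$ in $L^2$. Fix a non-zero $\zeta\in C^\infty_c(\R^n)$ which is non-negative and even in each variable. For \emph{arbitrary} $\underline T$, with the corresponding $g$ and $a^*$ but the same $m_k$, set
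\[
u=u'+\sum_{k=0}^n\Big(m_k-\int\ell_ku'dg\Big)\frac{\ell_k\,\zeta(p)}{\int\ell_k^2\zeta\,dg},
\qquad R=p\cdot\nabla_qu-a^*Z'.
\]
Then $\int\ell_ku\,dg=m_k$. By (\ref{mom}), $\iint u\,dq\,dg=0$, and $\int R\,dg=0$ for every $q$. Let $\mathcal O_s$ be the Ornstein--Uhlenbeck semigroup generated by $-\sum_iT_ia_i^*\partial_{p_i}$, let $f=\int_0^\infty\mathcal O_sR\,ds$, and set
\[
Z_i=Z_i'+T_i\partial_{p_i}f=Z'_i+T_i\int_0^\infty e^{-s}\,\mathcal O_s\partial_{p_i}R\,ds .
\]
The pair $(u,Z)$ is admissible, and by Mehler's formula it depends continuously on $\underline T$ in $C^1$.

At $\underline T=(T,\dots,T)$, $u$ is close to $u^\sharp$ in $H^1$, and $R=p\cdot\nabla_q(u-u^\sharp)-a^*(Z'-Z^\sharp)$. Since $\int f\,dg=0$, we have $\|p_if\|\le C\|\nabla_pf\|$ in $L^2(dq\,dg)$. Thus
\[
T\|\nabla_pf\|^2=(R,f)\le C_n\big(\|\nabla_q(u-u^\sharp)\|+\|Z'-Z^\sharp\|\big)\|\nabla_pf\| .
\]
So $Z$ is close to $Z^\sharp$, which completes the proof. \hfill$\square$

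\subsection{The conductivity}

\begin{pro}\label{kappa}
For each $T>0$ there is $D_T\in L^2(\rho_T)$ such that every corrector at temperature $T$ satisfies
\begin{equation}\label{DT}
\gamma T\,\|D-D_T\|_T\le\|\bar Y-TF_0\|_T .
\end{equation}
The function
\begin{equation}\label{defk}
\kappa(T):=\frac\gamma T\,\rho_T(D_T^2)=\frac1T\,\rho_T(F_0D_T)
\end{equation}
is continuous and strictly positive.
\end{pro}

\noindent{\it Proof.}
Multiply (\ref{Y}) by $W=\sum_{|k|\le K}S^k\phi$, with $K$ large, and integrate against $\rho_T$. The term $\rho_T(WL_A\phi)$ vanishes by antisymmetry and translation invariance. There remains
\[
\gamma T\rho_T(D^2)=\rho_T(\bar YD).
\]
The same computation applies to the difference of two correctors, and gives $\gamma T\|D-D'\|_T\le\|\bar Y-\bar Y'\|_T$. So the functions $D$ given by Proposition \ref{corr} converge as $\delta\to0$. Their limit $D_T$ satisfies (\ref{DT}) and the equality in (\ref{defk}).

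The strict inequality in Proposition \ref{corr} persists at nearby temperatures. By (\ref{DT}), $T\mapsto\|D_T\|_T$ is then locally within $C\delta$ of a continuous function, for every $\delta$. Hence $\kappa$ is continuous.

For the positivity, let $\partial_i^*$ be the adjoint of $\partial_{q_i}$ in $L^2(\rho_T)$, and let $\xi$ be a $C_c^\infty$ function of $q_{-1},\dots,q_2$. The field $\Xi_0=\partial_1^*\xi$, $\Xi_1=-\partial_0^*\xi$ satisfies $\partial_0^*\Xi_0+\partial_1^*\Xi_1=0$. With $f=p_0\Xi_0+p_1\Xi_1$, we get
\[
\sum_{i=0,1}\rho_T(\Xi_i\,S^i\bar Y)=-\rho_T(fLW)=T\rho_T\big(\nabla_pW\cdot(\gamma\nabla_pf+\nabla_qf)\big).
\]
The right-hand side is bounded by $C_\xi\|D\|_T$. If $D_T=0$, letting $\delta\to0$ gives
\[
0=\rho_T(\Xi_0F_0+\Xi_1F_1)=\rho_T\big(\xi\,(\partial_{q_1}F_0-\partial_{q_0}F_1)\big)=\rho_T\big(\xi\,U''(r_0)\big)
\]
for all $\xi$. Then $U''\equiv0$, which contradicts (H1). \hfill$\square$

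\section{Large deviations of the current}\label{current}

\subsection{The Gaussian functional}

We can now state the main result.

\begin{pro}\label{main}
Assume (H1), (H2) and (\ref{regime}), and let $\lambda$ be continuous on $\R/\mathbf Z$.

\noindent(i) If the chain starts from $\hat\rho$ and $t\to\infty$, with no relation imposed between $N$, $t$ and $\eps$, then
\begin{equation}\label{limit}
\frac1{\eps^2Nt}\log\E\exp\Big(\eps\int_0^t\sum_i\lambda(\tfrac iN)j_i\,ds\Big)
\longrightarrow\int_0^1\kappa(T)\,T^2\,\lambda\,(\lambda+E)\,dx .
\end{equation}

\noindent(ii) The same holds for arbitrary deterministic initial data, when $t\to\infty$ is taken first, as an upper or as a lower limit.

\noindent(iii) The function $\kappa$ is the Green--Kubo conductivity. That is, in equilibrium at constant temperature $T$,
\begin{equation}\label{GK}
\kappa(T)=\lim_{N,t\to\infty}\frac1{2T^2Nt}\,\E\Big(\int_0^t\sum_ij_i\,ds\Big)^2\in(0,\infty).
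\end{equation}
\end{pro}

We draw some consequences before turning to the proof. For constant $T$, $\eps=1/N$, $\lambda=\lambda'$ and $E=\tau'/T^2$, statement (ii) is (\ref{BL}) for anharmonic chains. In the harmonic case $LJ=-\gamma J$, so that (\ref{GK}) gives $\kappa=\rho_T(F_0^2)/(\gamma T)$.

Suppose that $\eps^2Nt\to\infty$, and fix continuous functions $\lambda^1,\dots,\lambda^d$. By the G\"artner--Ellis theorem \cite{DZ}, the vector with coordinates $(\eps Nt)^{-1}\int_0^t\lambda^a\cdot j\,ds$ satisfies a large deviation principle with speed $\eps^2Nt$. Its rate at $y\in\R^d$ is the infimum of
\[
\int_0^1\frac{\big(j(x)-\kappa(T)T^2E\big)^2}{4\kappa(T)T^2}\,dx
\]
over the profiles $j$ such that $\int\lambda^aj\,dx=y_a$ for all $a$. The same argument applies in the setting of (ii), along times $t=t_N$ growing fast enough. For the asymmetric periodic chain with $\tau=\tau'/N$, and for $y_1<y_2$, it gives
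\begin{equation}\label{rate}
\lim_{N\to\infty}\limsup_{t\to\infty}\frac Nt\log P\Big(\frac Nt\int_0^tJ\,ds\in[y_1,y_2]\Big)
=-\inf_{y_1\le y\le y_2}\frac{(y-\kappa\tau')^2}{4\kappa T^2},
\end{equation}
and likewise with the lower limit in $t$.

\bigskip

\noindent{\it Proof of Proposition \ref{main}.}

\step{Reduction to controls of small cost.}
The field $(T_iF_i[\lambda])_i$ is $A$-regular for a fixed $A$, and its image under $a^*$ is $\lambda\cdot j$. Apply (\ref{fisher}) with $z=\pm C_1\eps$, where $C_1$ is a large constant. Together with (\ref{energy}), this gives for small $\eps$
\begin{equation}\label{crude}
\eps\,|\av{\lambda\cdot j}|\le\tfrac12h+C\eps^2 .
\end{equation}
By comparison with $Q=P$, the supremum in (\ref{gibbs}) can be restricted to $h\le C_2\eps^2$.

\step{Replacement of the current.}
Fix $0<\delta<1$. By Proposition \ref{corr} and compactness, there are finitely many families of correctors $\phi_\ell^{\underline T}$, of sizes $n_\ell$, and a continuous partition of unity $(\sigma_\ell)$ on the circle, with the following property. Whenever $\sigma_\ell(x)>0$, the $\ell$-th family satisfies the bound of Proposition \ref{corr} at the constant temperature $T(x)$.

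Let $\bar Y(x)$ and $D(x)$ be the combinations, with weights $\sigma_\ell(x)$, of the corresponding functions $\bar Y$ and $D$. By (\ref{DT}),
\begin{equation}\label{close}
\|\bar Y(x)-T(x)F_0\|_{T(x)}\le\delta,\qquad\|D(x)-D_{T(x)}\|_{T(x)}\le C\delta .
\end{equation}
On the ring, define
\[
W=\sum_\ell\sum_k(\lambda\sigma_\ell)(k/N)\;S^k\phi_\ell^{(T_k,\dots,T_{k+n_\ell+1})}.
\]
By (\ref{Y}), $-LW=a^*Y^N$ exactly, for a field $Y^N$ with bounded components. By the continuity in $\underline T$, uniformly in $i$ and in the configuration,
\[
Y^N_i=\lambda_iS^i\bar Y(i/N)+o(1),\qquad\partial_{p_i}W=\lambda_iS^iD(i/N)+o(1).
\]
Put $R_i=T_iF_i[\lambda]-Y_i^N$. This field is $A_\delta$-regular, and $\lambda\cdot j=-LW+a^*R$. It\^o's formula under $Q$ gives
\begin{equation}\label{ito}
\av{\lambda\cdot j}=\av{b\cdot\nabla_pW}+\av{a^*R}+\frac{\E_Q[W(X_0)-W(X_t)]}{Nt}.
\end{equation}

Consider any sequence of laws $Q$ with $h\to0$. Proposition \ref{loceq}, (\ref{close}) and (\ref{defk}) yield
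\begin{align}
\av{|R|^2}&\le C\delta^2+o(1),\label{e1}\\
\Big\langle\sum_iT_iF_i[e]\,\partial_{p_i}W\Big\rangle&=\eps\int_0^1\kappa T^2\lambda E\,dx+O(\delta\eps)+o(\eps),\label{e2}\\
\Big\langle\sum_i\gamma T_i(\partial_{p_i}W)^2\Big\rangle&=\int_0^1\kappa T^2\lambda^2\,dx+O(\delta)+o(1).\label{e3}
\end{align}
Here and below, the constants in $O(\cdot)$ do not depend on $\delta$.

Suppose now that $h\le C_2\eps^2$. Then (\ref{fisher}) with $z=\pm\eps/\delta$, together with (\ref{e1}), gives $\av{a^*R}=O(\delta\eps)+o(\eps)$.

To bound the last term of (\ref{ito}), split $W$ into a number of sums depending only on $\delta$, such that in each sum the blocks are separated by at least one site. Under $\hat\rho$, conditionally on the sites outside the blocks, the terms of each sum are independent, bounded and centered. The inequalities of Hoeffding and H\"older give $\hat\rho(e^{zW})\le e^{C_\delta Nz^2}$. Since $P^0$ is stationary, $\Ent(Q_s|\hat\rho)\le Nth^0$ for all $s$. By the entropy inequality, the last term of (\ref{ito}) is at most $C_\delta\sqrt{h^0/t}=o(\eps)$ in absolute value.

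Since $b_i=v_i+T_iF_i[e]$, we have obtained
\begin{equation}\label{final}
\eps\av{\lambda\cdot j}-h=\eps^2\int_0^1\kappa T^2\lambda E\,dx
+\big[\eps\av{v\cdot\nabla_pW}-h\big]+O(\delta\eps^2)+o(\eps^2).
\end{equation}

\step{Proof of (i).}
By (\ref{gir}), completing the square,
\[
\eps\av{v\cdot\nabla_pW}-h\le\eps^2\Big\langle\sum_i\gamma T_i(\partial_{p_i}W)^2\Big\rangle .
\]
Equality holds for $Q_0=\hat\rho$ and the bounded feedback $v_i=2\gamma T_i\eps\,\partial_{p_i}W$. For this choice $h$ equals the right-hand side. It tends to $0$, and by (\ref{e3}) it is eventually at most $C_2\eps^2$, if $C_2$ was chosen large enough independently of $\delta$. Hence (\ref{gibbs}), (\ref{e3}) and (\ref{final}) prove (\ref{limit}) up to $O(\delta)$, and $\delta$ is arbitrary.

\step{Proof of (ii).}
Now $P$, $P^0$ and $Q$ start from a point $x$. We first find a substitute for (\ref{FK}), at fixed $N$. By (\ref{lyap}), for small $\eta$ the function $\Psi=e^{\eta(G-\inf G)}$ satisfies
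\[
-L\Psi/\Psi\ge c\cE-CN .
\]
We use the following result of Wu \cite[Corollary 2.2]{Wu}, as in the Appendix of \cite{BL}. If a Langevin dynamics admits a function $\Psi\ge1$ such that $-L\Psi/\Psi$ tends to $+\infty$ at infinity, then its empirical measure satisfies the Donsker--Varadhan large deviation principle from every initial point. So, for bounded continuous $K$, the limit of $t^{-1}\log\E^0_x\exp\int_0^tK\,ds$ exists and does not depend on $x$. For $K=K_Y$ with $Y$ compactly supported, this limit is non-positive, by (\ref{FK}) and Jensen's inequality applied to the initial point.

For $M\ge1$, there is a compact set $\mathcal K$ such that
\[
-\frac{L(\Psi+M)}{\Psi+M}\ge\frac\Psi{\Psi+M}\,(c\cE-CN)\ge\frac c4\,\cE\,{\bf 1}_{\mathcal K^c}-\frac{C_N}M .
\]
The supermartingale associated with $\Psi+M$ gives
\[
\E^0_x\exp\Big(\frac c4\int_0^t\cE\,{\bf 1}_{\mathcal K^c}\,ds\Big)\le(1+\Psi(x))\,e^{C_Nt/M}.
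\]
Let $\chi\in C_c^\infty$ take values in $[0,1]$, equal $1$ near $\mathcal K$, and satisfy $|\nabla\chi|\le1$. If $Y$ is $A$-regular and $|z|\le z_0(A)$, then $|K_{zY}-K_{z\chi Y}|\le\frac c4\cE{\bf 1}_{\mathcal K^c}$, where $z_0(A)>0$ does not depend on $N$. We apply the Cauchy--Schwarz inequality, let $t\to\infty$, and then let $M\to\infty$. This gives
\[
\limsup_{t\to\infty}\frac1t\log\E_x^0\exp\Big(\frac12\int_0^tK_{zY}\,ds\Big)\le0 .
\]
So (\ref{fisher}) holds for $|z|\le z_0(A)$, up to an error which vanishes as $t\to\infty$, uniformly in $Q$.

The proofs of Proposition \ref{loceq} and of (i) use (\ref{fisher}) only for small $z$. Taking $1/\delta$ to be an integer and the test functions in countable dense sets, they use it for only countably many sequences $(Y,z)$. We may thus choose $t$ so large, in terms of $(N,\eps,\theta,x)$, that each of these errors is $o(\eps^2)$, and that $\cE(x)/t\to0$ and $\eps t\to\infty$. The condition on $\cE(x)$ replaces (\ref{init}). The last term of (\ref{ito}) is at most $C_\delta/t=o(\eps)$. The proof of (i) therefore applies along every sufficiently fast sequence of times, which proves (ii).

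\step{Proof of (iii).}
Take $T$ constant, $\theta=0$ and $\lambda=1$. The integrated current is centered, and it has exponential moments by (\ref{gibbs}) and (\ref{crude}). At fixed $N$ and $t$, the left-hand side of (\ref{limit}) thus converges as $\eps\to0$ to the expression under the limit in (\ref{GK}), multiplied by $T^2$. It suffices to apply (i) with $\eps$ tending to $0$ fast enough. \hfill$\square$

\medskip

\noindent{\bf Remark.}
Statements (i) and (ii) also hold for the open chain $q_0=q_{N+1}=0$, with $T,E,\lambda$ continuous on $[0,1]$. Set $\beta_0=\beta_1$, $\beta_{N+1}=\beta_N$, and $\theta_i=e_i=\lambda_i=0$ on the two boundary bonds. In $W$, keep only the correctors which involve no site outside $\{1,\dots,N\}$. This changes a bounded number of the terms in (\ref{e1})--(\ref{e3}). They contribute $o(1)$ after normalization, by the uniform integrability obtained in the proof of Proposition \ref{loceq}. The rest of the proof is unchanged.

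\subsection{Optimality of the growth condition}

When (H2) fails, the ring supports fast waves whose current is much larger than their energy. The cost of maintaining such a wave against friction is only proportional to its energy.

\begin{pro}\label{sharp}
Let $V,U$ be polynomials of even degrees $l,k\ge2$ with positive leading coefficients, and suppose that $l<2k-2$. Let $T$ be constant and $\theta=0$, and start from $\hat\rho$ or from any point. There is $N_0$ such that, for all $N\ge N_0$, $a>0$ and $\lambda\ne0$,
\[
\lim_{t\to\infty}\frac1t\log P\Big(\pm\frac1t\int_0^tJ\,ds\ge a\Big)=0,\qquad
\lim_{t\to\infty}\frac1t\log\E\,e^{\lambda N\int_0^tJ\,ds}=+\infty .
\]
\end{pro}

\noindent{\it Proof.}
Let $d=\max(k,l)$. The assumptions imply $k\ge4$ and $d<2k-2$. Below, $A$ is a large parameter.

\step{Travelling waves.}
We obtain them by constrained optimization, in the tradition of \cite{FW}. Write $[f]$ for the mean of a $2\pi$-periodic function, and $y_\varphi=y(\cdot+\varphi)$. Define
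\[
\mathcal P(y,\varphi)=\min_{b\in\R}\,[V(y+b)]+[U(y-y_\varphi)],\qquad
\mathcal M(\varphi)=\max_{[y]=0,\ [y'^2]\le A^2}\mathcal P(y,\varphi).
\]
The constraint set is compact in the uniform norm, and $|y|\le CA$ on it. The derivatives
\[
\partial_\varphi\mathcal P=-[U'(y-y_\varphi)y'_\varphi]=-[U'(y-y_\varphi)y'],\qquad
\partial^2_\varphi\mathcal P=[U''(y-y_\varphi)y'y'_\varphi]
\]
are bounded by $CA^k$.

Testing with $y=A\sin$ gives $\mathcal M\ge cA^l$. Since $\mathcal P(y,0)\le C(1+A^{l-2}[y^2])$, a maximizer at $\varphi=0$ satisfies $[y^2]\ge cA^2$. The mean over $\varphi$ of $[(y-y_\varphi)^2]$ equals $2[y^2]$. Hence $\mathcal M(\varphi_*)-\mathcal M(0)\ge cA^k$ for some $\varphi_*$. As $\mathcal M$ is $CA^k$-Lipschitz, for $N\ge N_0$ we may take $\varphi_*\in\frac{2\pi}N\mathbf Z$. So there is $\varphi\in\frac{2\pi}N\mathbf Z$ with
\[
\mathcal M(\varphi)-\mathcal M(\varphi-2\pi/N)\ge cA^k/N .
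\]
Let $y$ be a maximizer at $\varphi$. Then $\mathcal P(y,\cdot)$ satisfies the same inequality. For $N_0$ large enough, Taylor's formula gives
\begin{equation}\label{dphi}
\partial_\varphi\mathcal P(y,\varphi)\ge cA^k .
\end{equation}

From now on the constants may depend on $N$. We have $\mathcal M(\varphi)\asymp A^d$, and $\mathcal P(y,\varphi)\le C(1+A^{d-2}[y^2])$, so $[y^2]\ge cA^2$. It follows that $b\mapsto[V(y+b)]$ is uniformly convex, and that $\mathcal P(\cdot,\varphi)$ is $C^1$ near $y$. Let $x=y+b$ with the optimal $b$, so that $[V'(x)]=0$ and $|x|\le CA$. The Lagrange equation reads
\[
-\Lambda x''=V'(x)+U'(x-x_\varphi)-U'(x_{-\varphi}-x),\qquad\Lambda\ge0 .
\]
Multiplying by $x$ gives $\Lambda[x'^2]\asymp\mathcal M(\varphi)\asymp A^d$. So the constraint is active, and $\Lambda\asymp A^{d-2}$.

Thus $q_i^*(s)=x(\sqrt\Lambda\,s+i\varphi)$ defines a periodic solution $X^*=(q^*,p^*)$ of Hamilton's equations on the ring. Its conserved energy is $O(A^d)$, so $|p^*|^2\le CA^d$. By (\ref{dphi}), its mean current is
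\[
\bar J=\sqrt\Lambda\;\partial_\varphi\mathcal P(y,\varphi)\ge cA^{d/2+k-1}.
\]

\step{The cost of following the wave.}
Let $\sigma=4a/\bar J<1$ and $\Omega=A^{d/2-1}$. We define a law $Q$ as follows. The chain evolves freely until time $(1-\sigma)t$. Afterwards $q=q^*+\xi$, where
\[
d\dot\xi=-(\Omega^2\xi+\gamma\dot\xi)\,ds+\sqrt{2\gamma T}\,dB .
\]
This corresponds to the additional force
\[
v=\nabla_qH(q^*+\xi)-\nabla_qH(q^*)-\Omega^2\xi+\gamma p^* .
\]
The Lyapunov function $\Psi$ does not require (H2), so all the moments at time $(1-\sigma)t$ are bounded in $t$. After that time, the moments of $(\Omega\xi,\dot\xi)$ relax exponentially to those of independent centered Gaussians of variance $T$. Up to these transients,
\[
\E_Q|v|^2\le C(\Omega^2+A^d)\le CA^d,\qquad\E_Q|J(X_s)-J(X_s^*)|\le CA^{k-1}\le\bar J/8 .
\]
In particular $\Ent(Q|P)\le C\sigma A^dt+o(t)$.

By the ergodic theorem for the Langevin dynamics, $t^{-1}\int_0^{(1-\sigma)t}J\,ds\to0$ in probability. By Markov's inequality, the event $\mathcal A=\{\int_0^tJ\,ds\ge at\}$ then satisfies $Q(\mathcal A)\ge1/2$ for large $t$. The entropy inequality $\log P(\mathcal A)\ge-(\Ent(Q|P)+\log2)/Q(\mathcal A)$ gives
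\[
\liminf_{t\to\infty}\frac1t\log P(\mathcal A)\ge-C\sigma A^d\ge-Ca\,A^{d/2+1-k}.
\]
The right-hand side tends to $0$ as $A\to\infty$. Negative currents are obtained from the reversed wave. Finally, by Chebyshev's inequality, the lower limit of $t^{-1}\log\E\,e^{\lambda N\int_0^tJ\,ds}$ is at least $|\lambda|Na$ for every $a$. \hfill$\square$

\section{Conclusion}

The Gaussian law (\ref{rate}), found in \cite{BL} for harmonic oscillators, holds for anharmonic chains at every temperature and friction, and it extends to temperature profiles. The proof needs no formula for the stationary states, because nearly optimal driving forces are given by local correctors. Among confining polynomial potentials, Propositions \ref{main} and \ref{sharp} show that (\ref{BL}) holds exactly when $\deg V\ge2\deg U-2$. We have not obtained a rate of convergence in (\ref{limit}), nor a description of currents of order one, for which local equilibrium is not expected to hold.

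\section*{Appendix}

We prove the estimates used in section \ref{conductivity} for the measure $\mu\propto\varrho\,dq$ defined by (\ref{varrho}). The factor $\sqrt n$ below is not optimal, but it is sufficient.

\begin{pro}\label{poinc}
For $n$ large and $f\in H^1(\mu)$, one has $\Var_\mu f\le C\sqrt n\,\mu(|\nabla f|^2)$. Moreover, for every centered $f_0\in L^2(\mu)$ there is a vector field $\Xi$ such that
\[
\mu(\Xi\cdot\nabla f)=\mu(f_0f)\ \text{ for all }f\in H^1(\mu),\qquad
\mu(|\Xi|^2+|\nabla\Xi|^2)\le C\sqrt n\,\mu(f_0^2).
\]
\end{pro}

\noindent{\it Proof.}
It is enough to prove both statements, with uniform constants, for $\mu$ conditioned on the smaller boxes $O'=\varsigma O$, $\frac12\le\varsigma<1$. Indeed, one then recenters $f_0$ on $O'$, lets $\varsigma\to1$, and takes a weak limit of the fields $\Xi$. We keep the notation $\mu$ for the conditioned measure. The function $\Phi=-\log\varrho$ is $C^2$ on $\overline{O'}$. Since $\alpha$ is log-concave, $\nabla^2\Phi\ge-C$.

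\step{Reduction to a cube.}
We use the Lyapunov argument of \cite{BBCG}. Let
\[
\psi(x)=1+\Big|\int_0^x(e^{\beta V_c(y)/2}-1)\,dy\Big|,\qquad\Sigma=\sum_i\psi(q_i).
\]
The function $\psi$ is convex and minimal at $0$. Hence $U_c$ and the factors $\alpha$ contribute non-negative terms to $\nabla\Phi\cdot\nabla\Sigma$, and
\[
-\Delta\Sigma+\nabla\Phi\cdot\nabla\Sigma\ge\sum_i\big(-\psi''+\beta V_c'\psi'-C|\psi'|\big)(q_i)\ge c\Sigma-Cn .
\]
For the last bound, note that for large $|x|$ the summand exceeds $c|x|e^{\beta V_c(x)/2}$. Multiply by $f^2/\Sigma$ and integrate by parts. As $\nabla\Sigma$ points outwards on $\partial O'$, the left-hand side gives at most $\mu(|\nabla f|^2)$. Since $\Sigma\ge n$, we obtain
\begin{equation}\label{hardy}
\mu(f^2)\le C\mu(|\nabla f|^2)+C\mu(f^2{\bf 1}_{I^n}),\qquad I=\{\psi\le C_3n\}.
\end{equation}
So it suffices to prove the Poincar\'e inequality for $\mu$ conditioned on $I^n$, which we denote by $\mu_I$.

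If $x\in I$ and $|x|\ge1$, then $V_c(x-\operatorname{sgn}x)\le C\log n$. Applying (\ref{UV}) to the shifted points, we get
\begin{equation}\label{bc}
U_c(\pm(x-y))\le C\log n\qquad\text{for }x\in I,\ |y|\le\tfrac12 .
\end{equation}

\step{Short blocks.}
Consider under $\mu_I$ the conditional law of an interval of at most $m$ sites, given the other sites. Up to a factor $e^{\pm Cm}$ in the density, it is uniformly log-concave on a box. By the Brascamp--Lieb inequality and comparison of densities, its Poincar\'e constant is at most $Ce^{C'm}$. We take $m=\lfloor\eta\log n\rfloor$, with $\eta>0$ fixed so that this constant is at most $C\sqrt n$.

Restricting the integral to $|q_i|\le\frac12$ and using (\ref{bc}), the partition function of the interval is at least $e^{-C(m+\log n)}$. Hence $\exp(\frac\beta2\sum V_c(q_i))$ has conditional mean at most $e^{C(m+\log n)}$. By Jensen's inequality,
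\begin{equation}\label{blocken}
\E\sum q_i^2\le C_\eta m,
\end{equation}
uniformly over boundary values in $I$.

We claim that, for large $n$, two such conditional laws which differ in one boundary value can be coupled with at most $m/4$ disagreements on average. Let $k=\lfloor m/8\rfloor$. We may assume that the interval has more than $k$ sites, and that the left boundary values differ. We use a swapping argument, as in \cite{vdB}.

Take independent samples $q,q'$ of the two laws. Call a bond \emph{good} if its four values lie in $[-M,M]$. By (\ref{blocken}), for $M$ large but independent of $n$, at least half of the first $k$ internal bonds are good with probability at least $15/16$. Split the weight $e^{-\beta U(r_i)-\beta U(r_i')}$ of each of these bonds into $c_M{\bf 1}_{\rm good}$ plus a non-negative remainder. Choose one of the two terms at random, in proportion to its size, and mark the bond if the first is chosen. Given $q,q'$, the good bonds are marked independently, with probabilities bounded below. So for large $n$, one of the first $k$ bonds is marked with probability at least $7/8$.

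Exchanging $q$ and $q'$ to the right of the first marked bond preserves the joint law. Thus the two laws of the sites beyond the $k$-th are within $1/8$ in total variation. A maximal coupling of these sites has at most $k+m/8\le m/4$ disagreements on average, which proves the claim.

\step{Block dynamics.}
We now use the Dobrushin--Shlosman argument \cite{DS}. Consider the $n+m-1$ blocks $B=[a,a+m-1]\cap[1,n]$, $2-m\le a\le n$, and the reversible Markov chain which resamples a uniformly chosen block. A disagreement at one site is erased by $m$ blocks. At most two blocks are adjacent to it, and each creates at most $m/4$ new disagreements on average. So the chain contracts the Lipschitz norm for the Hamming distance by the factor $1-\frac{m}{2(n+m-1)}$. Bounded functions are Lipschitz and dense in $L^2(\mu_I)$, so the spectral gap is at least $\frac m{2(n+m-1)}$. Hence
\[
\Var_{\mu_I}f\le\frac2m\sum_B\mu_I(\Var_Bf)\le C\sqrt n\,\mu_I(|\nabla f|^2).
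\]
Applying (\ref{hardy}) to $f-\mu_I(f)$ proves the Poincar\'e inequality.

\step{The vector field.}
Let $z$ solve $-\Delta z+\nabla\Phi\cdot\nabla z=f_0$ in $O'$ with Neumann conditions, and set $\Xi=\nabla z$. The Poincar\'e inequality gives $\mu(|\Xi|^2)\le C\sqrt n\,\mu(f_0^2)$. Since $\Delta z\in L^2(O')$, the cosine series of $z$ converges in $H^2(O')$. For finite cosine sums, two integrations by parts give Bochner's identity with no boundary term. Passing to the limit,
\[
\mu(|\nabla^2z|^2)=\mu(f_0^2)-\mu(\nabla z\cdot\nabla^2\Phi\,\nabla z)\le\mu(f_0^2)+C\mu(|\Xi|^2).
\]
This completes the proof. \hfill$\square$

\end{document}
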